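# Free Mobility of Narrow Discrete Breathers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aubry and Cretegny observed numerically that a narrow breather, kicked along a marginal mode, can travel with almost no radiation. We prove that this happens in suitable Klein-Gordon chains with harmonic nearest neighbour coupling. We construct smooth convex on-site potentials for which a linearly stable breather can be translated continuously at constant frequency, action and energy. This breather can have an arbitrarily large fraction of its energy on a single site.

In such a chain, any small kick of amplitude $\lambda$ along the marginal mode moves the breather over at least $c/\lambda$ sites, at the velocity given by its effective mass. After a correction of order $\lambda^2$ to the kick, the distance exceeds every power of $1/\lambda$, and the radiation is smaller than every power of $\lambda$.

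## 1. Mobility and the Peierls-Nabarro Barrier: Brief Review of Current Developments

Immobile breathers exist in large classes of weakly coupled lattices [1], but much less is known about their motion. Aubry and Cretegny [2], continuing [3], proved that at an instability threshold the linearized equation has a *marginal mode*, which grows linearly in time. They found numerically that a kick along this mode can make a narrow breather travel over many sites, and they described slow mobile breathers as moving loops in phase space. Their statements on the nonlinear motion are not proved. Linear growth alone does not show that the breather reaches even the next site.

The rigorous results on this motion that we know concern wide excitations. Small amplitude travelling waves and breathers exist in Klein-Gordon chains on top of oscillating tails [4,5]. Wide wave packets follow the nonlinear Schrödinger equation on its natural time scale [6]. For the discrete nonlinear Schrödinger (DNLS) equation with a small mesh $h$, Bernier and Faou [7] control travelling solitons for times almost of order $h^{-2}$. In each case the small parameter is the inverse width.

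For narrow breathers, the obstacle is the Peierls-Nabarro barrier at fixed action, which MacKay and Sepulchre described by an approximate effective Hamiltonian [8]. Very small barriers have been found numerically at special parameters of DNLS models (see [9] and the review [10]). Smooth propagation has also been observed in lattices with specially designed symmetric interactions [11]. For static kinks and pulses, the barrier can be removed by choosing the profile first and deducing the potential [12,13], and the saturable DNLS equation has an explicit family of standing waves with arbitrary centre [14]. This inverse method does not apply directly to a Klein-Gordon breather, whose infinitely many harmonics must all be produced by one potential.

We remove the barrier exactly for Klein-Gordon breathers, however narrow (Theorem 1). We then prove that a stable breather without barrier moves under arbitrarily small kicks (Theorem 2 and its Corollary). The chain and the width stay fixed while the kick tends to zero and the distance travelled tends to infinity. We know of no earlier proof of either statement.

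## 2. Narrow Breathers without Barrier

### 2.1 The Klein-Gordon Chain: Notations

We consider the chain of [2],

$$\ddot u_n+V'(u_n)-C(u_{n+1}+u_{n-1}-2u_n)=0,\qquad n\in\mathbb Z,\tag{1}$$

with $V$ smooth and $V'(0)=0$. We write it as $\dot z=X(z)$, where $z=(u,p)\in E=\ell^2\times\ell^2$. With the symplectic form $\sigma(z,\tilde z)=u\cdot\tilde p-p\cdot\tilde u$, the Hamiltonian satisfies $dH(z)=\sigma(X(z),\cdot)$. The mean over $\theta\in\mathbb T=\mathbb R/2\pi\mathbb Z$ is denoted $\langle\cdot\rangle$.

A *family of loops* is a smooth map $\Gamma=(u,p):\mathbb T\times\mathbb R\to E$ such that

$$\Gamma_n(\theta,x+1)=\Gamma_{n-1}(\theta,x).$$

Thus $\Gamma_n$ is a single hull function evaluated at $(\theta,n-x)$. This symmetry makes all estimates below uniform in $x$. The action of the loop at position $x$ is $I(x)=\langle p\cdot\partial_\theta u\rangle$.

A family $\Gamma_0$ is *barrier-free* if

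- $\omega\,\partial_\theta\Gamma_0=X(\Gamma_0)$ for a constant $\omega>0$, with $u$ even in $\theta$;
- $I(x)$ is constant.

Each loop is then a time reversible breather. Its energy is also independent of $x$, since $dH/dx=\omega\,dI/dx$.

The phase mode $e_1=\partial_\theta\Gamma_0$ and the pinning mode $e_2=\partial_x\Gamma_0$ are periodic solutions of the linearized equation. Let $\mathbf F(\theta,x)$ be the Floquet operator over one period starting at phase $\theta$. Let $\mathcal K(w)=i\sigma(\bar w,w)$ be the Krein form. We call the family *Krein stable* if, for every $x$,

- the spectrum of $\mathbf F$ is $\{1\}\cup\Sigma\cup\bar\Sigma$, with $\Sigma$ compact in the open upper half plane;
- the eigenvalue 1 has algebraic multiplicity four, and $e_1,e_2$ form a basis of its eigenspace;
- one of $\pm\mathcal K$ is coercive on the spectral subspace of $\Sigma$.

The last condition puts $\Sigma$ on the unit circle, so the breathers are linearly stable in the sense of [2].

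For $\kappa>0$, define $\varphi>0$ by

$$\varphi(\xi)^2=\tfrac12\big[\tanh\kappa(\xi+\tfrac12)-\tanh\kappa(\xi-\tfrac12)\big]=\frac{\sinh\kappa}{\cosh2\kappa\xi+\cosh\kappa}.\tag{2}$$

**Theorem 1.** *Fix $\kappa>0$. For every sufficiently small $C>0$, there is an even, strictly convex, $C^\infty$ potential $V$ for which (1) has a Krein stable barrier-free family of exponentially localized breathers, with $\omega^2=1-2C\cosh\kappa$. As $C\to0$, we have $V''\to1$ uniformly, and*

$$\Gamma_0(\theta,x)\to\big(\varphi(n-x)\cos\theta,\,-\varphi(n-x)\sin\theta\big)_{n\in\mathbb Z}$$

*in $E$, uniformly in $(\theta,x)$.*

In this limit, site $n$ carries the fraction $\varphi(n-x)^2$ of the energy. At $x=0$, one site carries $\tanh(\kappa/2)$. At any $x$, the two nearest sites together carry at least this much. Taking $\kappa$ large and then $C$ small makes the breathers as narrow as we wish.

### 2.2 An Explicit Family in the Weak Coupling Limit

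For a function $y(\xi)$, put

$$Sy(\xi)=y(\xi+1)+y(\xi-1),\qquad [y](x)=\sum_n y(x+n).$$

For fixed $x$, we identify $y$ with the sequence $y(x+n)$. The profile (2) was chosen so that $[\varphi^2]=1$ by telescoping. Hence $\varphi\cdot\varphi'=0$ for every $x$.

We now apply the inverse method of [12,13]. Let $D=\cosh2\kappa\xi+\cosh\kappa$ and $D_\pm=D(\xi\pm1)$. Then

$$\Big(\frac{S\varphi}{\varphi}\Big)^2=\frac{D(D_++D_-)}{D_+D_-}+\frac{2D}{\sqrt{D_+D_-}}.$$

Here $D_++D_-$ and $D_+D_-$ are polynomials in $D$, with leading terms $2D\cosh2\kappa$ and $D^2$. The right hand side is therefore a positive analytic function of $1/D$ on $[0,1/D(0)]$, equal to $4\cosh^2\kappa$ at $0$. Since $\varphi<1$, there is a smooth odd function $\Phi$ on $[-2,2]$ with

$$\Phi(\varphi)=S\varphi,\qquad \Phi'(0)=\Omega:=2\cosh\kappa.\tag{3}$$

This is a stationary DNLS equation. Its linearization involves the operators on $\ell^2$

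$$L_+=\Phi'(\varphi)-S,\qquad L_-=\Phi(\varphi)/\varphi-S.$$

Both have essential spectrum $[\Omega-2,\Omega+2]\subset(0,\infty)$. Their eigenvalues are simple, because the Wronskian of two $\ell^2$ solutions vanishes. By (3), their kernels are spanned by $\varphi'$ and $\varphi$ respectively. Let $b$ be the solution of $L_+b=\varphi$ with $b\cdot\varphi'=0$. It is a smooth even function of $\xi$.

**Lemma 1.** *For every $x$, we have $L_-\ge0$ and*

$$\varphi\cdot b\le-\frac1{2\sinh\kappa\,\sinh2\kappa}.\tag{4}$$

*On $\varphi^\perp$, the quadratic form of $L_+$ is nonnegative and vanishes only on multiples of $\varphi'$.*

Inequality (4) is the Vakhitov-Kolokolov condition for (3).

*Proof.* Let $\psi$ span the kernel of $L=L_\pm$ and have no zero entry. For finitely supported $w$,

$$(\psi w)\cdot L(\psi w)=\sum_n\psi_n\psi_{n+1}(w_{n+1}-w_n)^2.$$

With $\psi=\varphi$, this gives $L_-\ge0$. With $\psi=\varphi'$ and $x\notin\mathbb Z$, exactly one weight is negative, so $L_+$ has at most one negative eigenvalue.

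Still for $x\notin\mathbb Z$ and $\psi=\varphi'$, put $\eta_n=x+n+\frac12$ and

$$Y_n=\sum_{m\le n}\varphi_m\psi_m=\frac{\kappa}{4\cosh^2\kappa\eta_n}.$$

Define $w$ by $w_{n+1}-w_n=-Y_n/(\psi_n\psi_{n+1})$. These differences are bounded, so $\psi w\in\ell^2$. Substitution gives $L_+(\psi w)=\varphi$. Summing by parts and using (2), we obtain

$$\varphi\cdot b=\sum_n\frac{Y_n^2}{\psi_n\psi_{n+1}}=\frac1{2\sinh\kappa}\sum_n\Big(1+\frac{\sinh^2\kappa}{\cosh^2\kappa\eta_n}\Big)^{3/2}\tau(\eta_n),\tag{5}$$

where

$$\tau(\eta)=\frac{\cosh^2\kappa\eta}{\sinh(2\kappa\eta-\kappa)\,\sinh(2\kappa\eta+\kappa)}.$$

We have $\tau(\eta)=t(\eta-\frac12)-t(\eta+\frac12)$, with

$$t(\xi)=\frac{\coth2\kappa\xi}{2\sinh2\kappa}+\frac1{4\sinh\kappa\,\sinh2\kappa\xi}.$$

Thus $\sum_n\tau(\eta_n)=-1/\sinh2\kappa$. The only negative $\tau(\eta_n)$ is the one with $|\eta_n|<\frac12$, and it has the largest weight in (5). Replacing every weight by this largest one increases the sum. Since the weights exceed 1, (4) follows. Both (4) and the eigenvalue count extend to $x\in\mathbb Z$ by continuity.

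Finally, $b\cdot L_+b<0$, and $\varphi^\perp$ is the complement of $b$ for the form of $L_+$. That form is therefore nonnegative on $\varphi^\perp$. A null vector $y\in\varphi^\perp$ satisfies $L_+y\in\mathbb R\varphi$, so it is a combination of $b$ and $\varphi'$. By (4), its coefficient on $b$ is zero. ∎

### 2.3 Barrier-Free Breathers: Existence Proof

Let $\mathcal G$ be the space of smooth odd functions on $[-2,2]$. On it, define

$$\mathcal Aq(u)=\int_0^{\pi/2}q(u\cos\theta)\,d\theta,\qquad \mathcal Bh(a)=\int_{\mathbb T}h(a\cos\theta)\cos\theta\,d\theta.$$

We shall use the classical Abel inversion formula

$$h=\frac1{2\pi}(u\,\mathcal Aq)'\quad\Longrightarrow\quad\mathcal Bh=q.\tag{6}$$

It holds on monomials by Wallis' integrals, and in general by density. Choose $g_0\in\mathcal G$ by (6) so that $\mathcal Bg_0(a)=\pi(\Phi(a)-\Omega a)$. Then $g_0'(0)=0$.

We look for

$$V'(u)=(1-2C)u+Cg(u),\qquad u_n(t)=U(\omega t,n-x),\qquad \omega^2=1-C\Omega.$$

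The function $U$ is sought in the space $\mathcal X$ of real functions in $H^\infty(\mathbb T\times\mathbb R)$ that are even in $\theta$, even in $\xi$, and change sign under $\theta\to\theta+\pi$. Let $\Pi$ be the orthogonal projection on the harmonic $\cos\theta$, and put $\Pi_C=\Pi+C(1-\Pi)$. For $C\ne0$, eq. (1) and the condition $I\equiv\omega/2$ are equivalent to

$$\begin{aligned}\mathcal F_1&:=(\partial_\theta^2+1)U+\Pi_C\big(g(U)-\Omega\,\partial_\theta^2U-SU\big)=0,\\ \mathcal F_2&:=\frac1\pi\Big[\int_{\mathbb T}(\partial_\theta U)^2d\theta\Big]-1=0.\end{aligned}\tag{7}$$

By (3), these equations hold at the *base point* $(U,g,C)=(\varphi\cos\theta,g_0,0)$.

Formula (6) loses half a derivative, so we use the Nash-Moser theorem. Recall that a map between graded Fréchet spaces is *tame* if, locally, the $s$-th norm of its value grows at most linearly with the $(s+r)$-th norm of its argument, for a fixed $r$. It is *smooth tame* if all its derivatives are tame too. We use two theorems of Hamilton [15].

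- **(H1)** (Theorem III.1.1.3.) Suppose the derivative of a smooth tame map between tame spaces has a smooth tame family of right inverses on an open set. Then the map sends each neighbourhood of a point of that set onto a neighbourhood of its image.
- **(H2)** (Theorem II.3.1.1.) If a smooth tame family of linear maps is invertible, and the family of inverses is continuous and tame, then that family is smooth tame.

Products, compositions, inversion of diffeomorphisms, differentiation and integration are smooth tame operations [15, Part II]. For the corresponding Hölder estimates, see [16, Appendix A].

Let $\mathcal P_+$ and $\mathcal P_-$ be the spaces of smooth 1-periodic functions that are even and odd respectively. Grade $\mathcal X$ by Sobolev norms and the other spaces by $C^s$ norms. These spaces are tame, and $(\mathcal F_1,\mathcal F_2,C)$ is a smooth tame map from a neighbourhood of the base point into $\mathcal X\times\mathcal P_+\times\mathbb R$. Its derivative is triangular with respect to $C$. To apply (H1), it suffices to solve tamely

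$$D_U\mathcal F_1\,Y+\Pi_Ch(U)=R,\qquad D_U\mathcal F_2\,Y=r\tag{8}$$

for $(Y,h)\in\mathcal X\times\mathcal G$, at all points near the base point.

**Step 1: reduction to two periodic functions.** Consider first the bordered system

$$\begin{gathered}D_U\mathcal F_1\,Y+(\alpha\varphi'+\beta\varphi)\cos\theta=R,\\ D_U\mathcal F_2\,Y=r,\qquad\Big[\int_{\mathbb T}Y\varphi'\cos\theta\,d\theta\Big]=0,\end{gathered}\tag{9}$$

for $(Y,\alpha,\beta)\in\mathcal X\times\mathcal P_-\times\mathcal P_+$. It decouples over the lattices $x+\mathbb Z$. On each of them it defines an operator from $H^2(\mathbb T;\ell^2)\times\mathbb R^2$ to $L^2(\mathbb T;\ell^2)\times\mathbb R^2$, restricted to odd cosine harmonics.

At the base point, $(1-\Pi)Y$ is found by inverting $\partial_\theta^2+1$. The first harmonic $d\cos\theta$ of $Y$ is then found by inverting

$$(d,\alpha,\beta)\mapsto(L_+d+\alpha\varphi'+\beta\varphi,\;2\varphi\cdot d,\;\varphi'\cdot d).$$

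This map is Fredholm of index zero. It is injective: pairing with $\varphi'$ gives $\alpha=0$, pairing with $b$ gives $\beta=0$ by (4), and then $d=0$.

The inverse is bounded uniformly in $x$, and so persists near the base point. Uniqueness gives the required parities in $\xi$. Differentiation in $\xi$ commutes with $S$, $\Pi$ and $[\,\cdot\,]$, and higher derivatives in $\theta$ are recovered from the equation. The product and interpolation inequalities then give tame estimates, by induction on the number of derivatives. By (H2), the solution of (9) is smooth tame.

The same argument applies to the transposed system. It shows that the multipliers $(\alpha,\beta)$ for a right hand side $(\Pi_CR,0)$ are

$$\Big(\Big[\int_{\mathbb T}RZ_i\,d\theta\Big]\Big)_{i=1,2}.$$

Here $Z_1,Z_2\in H^\infty$ are smooth tame functions of $(U,g,C)$. They have the symmetries of $U$, except that $Z_1$ is odd in $\xi$. At the base point, the two pairings above give

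$$Z_1=\frac{\varphi'\cos\theta}{\pi[\varphi'^2]},\qquad Z_2=\frac{b\cos\theta}{\pi[\varphi b]}.\tag{10}$$

Define $T:\mathcal G\to\mathcal P_-\times\mathcal P_+$ by $(Th)_i=[\int_{\mathbb T}h(U)Z_i\,d\theta]$. Suppose $Th$ equals the multipliers for $(R,r)$. Then (9) with right hand side $(R-\Pi_Ch(U),r)$ has zero multipliers, and its solution solves (8). It remains to find a right inverse of $T$.

**Step 2: inversion of $T$.** Put $A(\xi)=U(0,\xi)$. Near the base point, we have

- $A>0$ on $[-8,8]$ and $A'<0$ on $[\frac12,8]$;
- $A>A(1)$ on $[-\frac12,\frac12]$;
- $|U|<A(6)$ for $|\xi|\ge7$.

For $|\xi|\le8$, the symmetries and Taylor's formula give $U/A=\cos\theta+\rho\sin^2\theta$, with $\rho$ smooth and small. Define an angle $\Theta$ by

$$\cos\Theta=U/A,\qquad\sin\Theta=\sin\theta\,\big(1-2\rho\cos\theta-\rho^2\sin^2\theta\big)^{1/2}.$$

The map $\theta\mapsto\Theta$ is a diffeomorphism close to the identity. It commutes with $\theta\to-\theta$ and $\theta\to\theta+\pi$. We can therefore write

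$$Z_i\,d\theta=\big(m_i(\xi)\cos\Theta+j_i(\Theta,\xi)\sin^2\Theta\big)\,d\Theta.$$

The functions $m_i,j_i$ are smooth tame in the data, and $j_i=0$ at the base point. If $h=W'$, an integration by parts gives

$$\int_{\mathbb T}h(U)Z_i\,d\theta=m_i\,\mathcal Bh(A)+\frac1A\int_{\mathbb T}W(A\cos\Theta)\,\partial_\Theta(j_i\sin\Theta)\,d\Theta.\tag{11}$$

Choose a smooth even $\chi$ that is positive for $1<|\xi|<6$ and zero elsewhere. The Gram matrix $G_{ij}=[\chi m_im_j]$ is invertible for every $x$. It suffices to check this at the base point. By (10), degeneracy would make a nontrivial combination of $\varphi'$ and $b$ vanish on three consecutive sites of $(1,6)$. Applying $L_+$ at the middle site shows that the coefficient of $b$ is zero, and then so is that of $\varphi'$.

Given $y\in\mathcal P_-\times\mathcal P_+$, put $(c_1,c_2)=G^{-1}y$. The function $\chi(c_1m_1+c_2m_2)$ is even. Define $q\in\mathcal G$ by

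$$q(A(\xi))=\chi(\xi)\big(c_1m_1+c_2m_2\big)(\xi),\qquad 1\le\xi\le6,$$

with $q=0$ at all other positive arguments. The displayed identity then holds for all $|\xi|\le8$. The function $q$ depends tamely on the data, because $A'\neq0$ on $[1,6]$.

Set $W=u\mathcal Aq/2\pi$ and $h=W'$. Both vanish for $|u|\le A(6)$, so sites with $|\xi|\ge7$ contribute nothing to $Th$. By (6) and (11),

$$Th=y+\mathcal Ey,$$

where $\mathcal Ey$ is the sum of the last term of (11) over the sites with $|\xi|\le8$.

This remainder gains regularity. Indeed,

$$\mathcal Aq(u)=\int_0^uq(a)(u^2-a^2)^{-1/2}da,$$

and $q$ is supported away from zero. In the variable $u^2$, this is a fractional integral of order $\frac12$. By the Hardy-Littlewood theorem, it maps $C^s$ boundedly to $C^{s+1/2}$ when neither exponent is an integer [17, §3.1]. The Hölder estimates for products and compositions give, for $s=\frac54,\frac74,\dots$,

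$$\|\mathcal Ey\|_{C^{s+1/2}}\le K_s\big(\|y\|_{C^s}+\|(U,Z)\|_{s+r_0}\|y\|_{C^{5/4}}\big),\tag{12}$$

with $r_0$ and the neighbourhood independent of $s$.

Since $j_i=0$ at the base point, $\mathcal E$ has norm at most $\frac12$ on $C^{5/4}$ in a small neighbourhood. Thus $1+\mathcal E$ is invertible on $C^{5/4}$. Induction on $s$ in (12) shows that its inverse preserves smoothness and is tame. The inverse is continuous in the data by the resolvent identity, hence smooth tame by (H2). Composing it with $y\mapsto h$ gives the right inverse of $T$.

**Step 3: conclusion.** By (H1), eqs. (7) have a solution $(U,g)$ for every small $C$, and we can choose it to tend to $(\varphi\cos\theta,g_0)$ as $C\to0$. Multiply $g$ by a fixed even cutoff that equals 1 on $[-\frac32,\frac32]$ and is supported in $(-2,2)$. This defines $V$ on $\mathbb R$, with $V''=1+O(C)>0$, and

$$\Gamma_0=\big(U(\theta,n-x),\,\omega\,\partial_\theta U(\theta,n-x)\big)_n$$

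is barrier-free.

For the localization, let $a_n=\|U(\cdot,n-x)\|_{L^2}$. On odd harmonics, the inverse of $\omega^2\partial_\theta^2+1$ has norm $1/(C\Omega)$. As $|n|\to\infty$, the equation therefore gives

$$\big(\Omega-|g'(0)|-o(1)\big)a_n\le a_{n+1}+a_{n-1}.$$

Since $\Omega-|g'(0)|>2$ for small $C$, the maximum principle gives exponential decay of $a_n$. The equation transfers this decay to the $H^2(\mathbb T)$ norms.

### 2.4 Linear Stability and Krein Signature

In the variable $\theta$, the linearized equation is

$$y''+y=-\frac C{\omega^2}\big(\Omega+g'(U)-S\big)y.$$

Differentiating the definition of $g_0$, and integrating it by parts, gives

$$\Omega+2\langle g_0'(\varphi\cos\theta)\cos^2\theta\rangle=\Phi'(\varphi),\qquad \Omega+2\langle g_0'(\varphi\cos\theta)\sin^2\theta\rangle=\Phi(\varphi)/\varphi.$$

Variation of constants then yields, in the coordinates $(y,y')$ at $\theta=0$,

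$$\frac{\mathbf F-1}{\pi C}\longrightarrow B,\qquad B(y_1,y_2)=(L_-y_2,-L_+y_1).\tag{13}$$

The convergence is in operator norm, uniformly in $x$.

Let $L_-d=\varphi'$, so that $d\cdot\varphi'>0$. The space $G_0$ spanned by $(\varphi',0)$, $(0,\varphi)$, $(b,0)$ and $(0,d)$ is invariant under $B$. On it, $B$ is nilpotent of rank two. It is symplectic, because $d\cdot\varphi'\neq0$ and $b\cdot\varphi\ne0$. Its symplectic complement is given by $y_1\perp\varphi,d$ and $y_2\perp\varphi',b$.

By Lemma 1 and the positivity of the essential spectra, the form

$$\sigma(By,y)=y_1\cdot L_+y_1+y_2\cdot L_-y_2$$

is coercive on this complement. For the scalar product it defines, $B$ is skew-adjoint and invertible there. Its spectrum thus lies in $\pm i[\nu_1,\nu_2]$, with $\nu_1>0$. In the same scalar product, $\mathcal K$ is the form of the self-adjoint operator $-iB^{-1}$. It is therefore definite on the spectral subspace of $i[\nu_1,\nu_2]$.

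By (13), the three corresponding Riesz projections of $\mathbf F$ converge to those of $B$. For small $C$, we obtain the sets $\Sigma$ and $\bar\Sigma$, with definite Krein form, and a four dimensional symplectic invariant space. This space contains $e_1$ and $e_2$, which are independent, fixed by $\mathbf F$, and satisfy $\sigma(e_1,e_2)=dI/dx=0$.

A symplectic map that fixes a Lagrangian plane pointwise has no eigenvalue other than 1. Moreover, $\mathbf F-1$ has rank at least two on this space by (13), so the eigenspace is exactly that plane. The family is Krein stable, and Theorem 1 is proved. ∎

## 3. Mobile Breathers to All Orders: Loop Dynamics

In this section, $V$ and $C$ are fixed and $\Gamma_0$ is any Krein stable barrier-free family. The coupling need not be small. Primes denote derivatives in $x$.

### 3.1 Marginal Modes and Effective Mass

Let $\mathcal L=\omega\partial_\theta-DX(\Gamma_0)$ act on loops at fixed $x$. Its kernel is spanned by $e_1,e_2$. The range of $\mathbf F-1$ has codimension two and is $\sigma$-orthogonal to these vectors. Variation of constants therefore shows that

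$$\mathcal Ly=R\ \text{ has a periodic solution}\iff\langle\sigma(R,e_i)\rangle=0,\quad i=1,2.\tag{14}$$

We always take the solution that is $L^2$-orthogonal to the kernel. It is smooth in $x$ and respects the shift symmetry.

The quantity $\sigma(e_1,e_2)$ is constant in $\theta$, with mean $I'=0$. We can thus solve $\mathcal Lf_i=-e_i$. The functions $te_i+f_i$, evaluated at $\theta=\omega t$, solve the linearized equation. They are the growth mode and the translational marginal mode of [2].

The four vectors $e_i,f_i$ span the generalized eigenspace of 1, which is symplectic. Hence the matrix $\mu_{ij}=\sigma(e_i,f_j)$, which is independent of $\theta$, is invertible. Time reversal, $(u,p)(\theta)\mapsto(u,-p)(-\theta)$, anticommutes with $\mathcal L$ and changes the sign of $\langle\sigma\rangle$. It leaves $e_2,f_1$ unchanged and changes the sign of $e_1,f_2$. It follows that

$$\mu_{12}=\mu_{21}=0,\qquad\mu_{11}\mu_{22}\neq0.$$

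We replace $x$ by a new coordinate proportional to $\int_0^x|\mu_{22}|^{1/2}dx$, normalized to equal 1 at $x=1$. It agrees with the old coordinate at the integers, and it makes $\mu_{22}$ constant.

By time reversal, $f_2(0,0)=(0,\mathbf k)$ has only velocity components. We set $m^*=\|\mathbf k\|^2>0$.

**Theorem 2.** *There are families of loops $\Gamma_v$ and frequencies $\omega_v=\omega+O(v^2)$, smooth in $v$ and equal to $\Gamma_0$ and $\omega$ at $v=0$, with the following properties.*

*(a) For every $N$,*

$$\omega_v\,\partial_\theta\Gamma_v+v\,\partial_x\Gamma_v-X(\Gamma_v)=O(|v|^N),\tag{15}$$

*together with all derivatives in $(\theta,x)$. Moreover, $\Gamma_v(0,0)=\Gamma_0(0,0)+v(0,\mathbf k)+O(v^2)$.*

*(b) For every $N$ there is a constant $K$ such that the following holds. Let $0<|v|\le1/K$ and $|v|^N\le\delta\le1/K$. Let $z(t)$ solve (1), with $\|z(0)-\Gamma_v(\theta_0,x_0)\|\le\delta$. Then there are $C^1$ functions $\theta(t),x(t)$, starting within $K\delta$ of $\theta_0,x_0$, such that*

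$$\|z(t)-\Gamma_v(\theta(t),x(t))\|+|\dot\theta-\omega_v|+|\dot x-v|\le K\delta\qquad\text{for }|t|\le\frac1{K\delta}.$$

*(c) Statement (b) remains true if $z(t)$ solves (1) with another smooth potential $\tilde V$, provided $\tilde V'(0)=0$ and $|\tilde V''-V''|\le\delta^2$ on a fixed, sufficiently large interval.*

### 3.2 Hull Functions: Existence Proof

We first let the phase and the position advance at rates $a(x)$ and $c(x)$ that are 1-periodic in $x$. For any family of loops, define

$$\mathcal R=a\,\partial_\theta\Gamma+c\,\partial_x\Gamma-X(\Gamma),\qquad J=\langle H(\Gamma)\rangle-\omega I.$$

Up to a constant factor, $J$ is the loop Hamiltonian of [2,8]. The differentials of $I$ and $J$ are

$$dI(y)=\langle\sigma(\partial_\theta\Gamma,y)\rangle,\qquad dJ(y)=\langle\sigma(X(\Gamma)-\omega\partial_\theta\Gamma,y)\rangle.\tag{16}$$

They imply

$$\langle\sigma(\mathcal R,\partial_\theta\Gamma)\rangle=-cI',\qquad\langle\sigma(\mathcal R,\partial_x\Gamma)\rangle=(a-\omega)I'-J'.\tag{17}$$

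We construct polynomials in $v$ of the form

$$\Gamma=\Gamma_0+vf_2+O(v^2),\qquad a=\omega+O(v^2),\qquad c=v+O(v^2),$$

which satisfy, for $k=2,3,\dots$ in turn,

$$\mathcal R=O(v^k),\qquad I'=O(v^k),\qquad J'=O(v^{k+1}).\tag{18}$$

For $k=2$, take $\Gamma=\Gamma_0+vf_2$, $a=\omega$ and $c=v$. Then $\mathcal R=O(v^2)$, since $\mathcal Lf_2=-e_2$. By (16),

$$I=I(\Gamma_0)+O(v^2),\qquad J=J(\Gamma_0)+\tfrac12\mu_{22}v^2+O(v^3).$$

As $I(\Gamma_0)$, $J(\Gamma_0)$ and $\mu_{22}$ are constant, (18) holds.

Now assume (18), and write $\mathcal R=v^kR+O(v^{k+1})$. Both right hand sides of (17) are $O(v^{k+1})$. Hence $R$ satisfies (14), and we can solve $\mathcal Ly=-R$. For any 1-periodic functions $\alpha,\beta$, make the replacements

$$\Gamma\to\Gamma+v^k(y+\alpha f_1+\beta f_2),\qquad a\to a+v^k\alpha,\qquad c\to c+v^k\beta.$$

Since $\mathcal Lf_i+e_i=0$, the new residual is $O(v^{k+1})$.

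We have $X(\Gamma)-\omega\partial_\theta\Gamma=ve_2+O(v^2)$ and $2k\ge k+2$. By (16), $I$ and $J$ therefore change respectively by

$$v^k\big(\langle\sigma(e_1,y)\rangle+\mu_{11}\alpha\big)+O(v^{k+1}),\qquad v^{k+1}\big(\langle\sigma(e_2,y)\rangle+\mu_{22}\beta\big)+O(v^{k+2}).$$

Choose $\alpha$ to cancel the coefficient of $v^k$ in $I$, and $\beta$ to cancel the coefficient of $v^{k+1}$ in $J$. This gives (18) at order $k+1$.

Borel's lemma now provides smooth $\Gamma,a,c$ with these Taylor series, so that $\mathcal R$ vanishes to infinite order at $v=0$.

It remains to make the rates constant. Write $c=vw$, where $w=1+O(v)$, and put

$$\tilde x=\frac{\int_0^xw^{-1}dx}{\int_0^1w^{-1}dx},\qquad\tilde v=\frac v{\int_0^1w^{-1}dx}=v+O(v^2).$$

Then $c\,\partial_x=\tilde v\,\partial_{\tilde x}$. Let $\omega_{\tilde v}$ be the mean of $a$ over one period of $\tilde x$. Solve

$$\tilde v\,\partial_{\tilde x}\gamma=a-\omega_{\tilde v},\qquad\gamma(0)=0.$$

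Since $a=\omega+O(v^2)$, the periodic function $\gamma$ is smooth in $v$ and is $O(v)$. The family $\Gamma_{\tilde v}(\theta,\tilde x)=\Gamma(\theta+\gamma(\tilde x),x)$ satisfies (15), and its value at $(0,0)$ is unchanged. This proves (a).

The constancy of the action cannot be dropped. If a smooth family $\Gamma_v$ satisfies (15), even with $N=2$, the first identity of (17) forces $I'=0$ at $v=0$.

### 3.3 Nonlinear Stability of the Motion

Fix $N$, and put

$$\mathcal D=\omega_v\partial_\theta+v\partial_x,\qquad\mathbf A=DX(\Gamma_v).$$

From now on, $e_1=\partial_\theta\Gamma_v$ and $e_2=\partial_x\Gamma_v$. Differentiating (15) gives $\mathcal De_i=\mathbf Ae_i+O(v^{2N})$. We also have

$$\sigma(e_1,e_2)=O(v^{2N}).\tag{19}$$

Indeed, $\mathcal D\sigma(e_1,e_2)$ vanishes to infinite order in $v$. The first nonzero Taylor coefficient of $\sigma(e_1,e_2)$, if there were one, would thus be independent of $\theta$. But the mean of $\sigma(e_1,e_2)$ is $I'$, which vanishes to infinite order by (17).

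Let $P_0(\theta,x)$ be the Riesz projection of $\mathbf F(\theta,x)$ for $\Sigma$. It is smooth, because the multiplicity of the eigenvalue 1 is constant. We improve it by the method of superadiabatic projections [18].

**Lemma 2.** *For small $v$ there are smooth projections $P(\theta,x;v)$, respecting the shift symmetry and equal to $P_0$ at $v=0$, such that*

$$\mathcal DP-(\mathbf AP-P\mathbf A)=O(v^{2N}),\qquad Pe_i=O(v^{2N}).$$

*Proof.* Let $\Delta$ be the first left hand side. For $P=P_0$, we have $\Delta=O(v)$. Suppose $\Delta=v^k\Delta_k+O(v^{k+1})$ for some projection $P$. The identity $P^2=P$ gives $P\Delta+\Delta P=\Delta$, so $\Delta_k$ is off-diagonal with respect to $P_0$.

We seek a periodic off-diagonal solution of

$$\omega\,\partial_\theta Y-\big(DX(\Gamma_0)Y-Y\,DX(\Gamma_0)\big)=-\Delta_k.$$

The period map of the homogeneous equation is $Y\mapsto\mathbf FY\mathbf F^{-1}$. On off-diagonal operators, its spectrum is contained in the set of ratios of a point of $\Sigma$ and a point of $\{1\}\cup\bar\Sigma$, in either order. No such ratio equals 1. Hence $Y$ exists, is unique, and is smooth in $(\theta,x)$.

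The operator $P+v^kY$ is idempotent up to $O(v^{k+1})$. Its Riesz projection for the spectrum near 1 differs from it by $O(v^{k+1})$, and has $\Delta=O(v^{k+1})$. Iterating proves the first estimate.

Next, $w=Pe_i$ satisfies $Pw=w$ and $\mathcal Dw-\mathbf Aw=O(v^{2N})$. A first nonzero Taylor coefficient of $w$ of order below $2N$ would be a periodic solution of the linearized equation lying in the range of $P_0$. This is impossible, since $1\notin\Sigma$. ∎

For real $\zeta\in E$, define

$$Q(\zeta)=\sigma(e_1,\zeta)^2+\sigma(e_2,\zeta)^2\pm\mathcal K(P\zeta),$$

with the sign that makes $\pm\mathcal K$ positive on the range of $P_0$. At $v=0$, decompose

$$\zeta=\sum_i(\alpha_ie_i+\beta_if_i)+P_0\zeta+\overline{P_0\zeta}.$$

Then $\sigma(e_i,\zeta)=\mu_{ii}\beta_i$, so $Q$ controls the squared distance from $\zeta$ to the plane spanned by $e_1,e_2$. By continuity, for small $v$, $Q(\zeta)$ is uniformly comparable to $\|\zeta\|^2$ on the orthogonal complement of this plane.

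We now use a modulation argument, as in [19,7]. By the implicit function theorem, as long as $z(t)$ stays close to the family, we can write

$$z=\Gamma_v(\theta(t),x(t))+\zeta,\qquad\zeta\perp e_1,e_2.$$

Initially, $\zeta$, $\theta-\theta_0$ and $x-x_0$ are $O(\delta)$. Put $\nu_1=\dot\theta-\omega_v$ and $\nu_2=\dot x-v$. Since $|v|^{2N}\le\delta^2$,

$$\dot\zeta=\mathbf A\zeta-\nu_1e_1-\nu_2e_2+O(\|\zeta\|^2+\delta^2).\tag{20}$$

Differentiating the orthogonality conditions gives $|\nu|=O(\|\zeta\|+\delta^2)$.

Along the motion, the time derivative of a function of $(\theta,x)$ is its image by $\mathcal D$, up to $O(|\nu|)$. The real operator $\mathbf A$ satisfies $\sigma(\mathbf Ay,\tilde y)+\sigma(y,\mathbf A\tilde y)=0$. Therefore (19), (20) and Lemma 2 give

$$\frac d{dt}\sigma(e_i,\zeta)=O(\|\zeta\|^2+\delta^2),\qquad\frac d{dt}(P\zeta)=\mathbf AP\zeta+O(\|\zeta\|^2+\delta^2).$$

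The term $\mathbf AP\zeta$ does not contribute to the derivative of $\mathcal K(P\zeta)$. Hence

$$|\dot Q|\le K_0\|\zeta\|\big(\|\zeta\|^2+\delta^2\big),\qquad Q|_{t=0}\le K_0\delta^2.$$

As long as $\|\zeta\|\le K_1\delta$, with $K_1\ge1$, we get

$$Q\le K_0\delta^2\big(1+2K_1^3\delta|t|\big).$$

For $|t|\le1/(2K_1^3\delta)$, this gives $Q\le2K_0\delta^2$. If $K_1$ is chosen large enough, coercivity then yields $\|\zeta\|\le\frac12K_1\delta$. By continuity the bound holds on this whole time interval, which proves (b).

In case (c), $\|\tilde V'(u)-V'(u)\|\le\delta^2\|u\|$. This term is absorbed in the remainder of (20), and the rest of the proof is unchanged. ∎

### 3.4 Kicking a Breather

We return to the numerical experiment of [2,3]. The breather $\Gamma_0(0,0)$ is at its turning point, with all particles at rest. We give the particles the velocities $\lambda\mathbf k/\|\mathbf k\|$, along the normalized marginal mode.

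**Corollary.** *Let $\Gamma_0$ be a Krein stable barrier-free family, for instance one given by Theorem 1. Put $v=\lambda/\sqrt{m^*}$.*

*(i) There is $c>0$ such that, for every small $\lambda>0$ and $|t|\le c/\lambda^2$, the kicked solution satisfies*

$$z(t)=\Gamma_v(\theta(t),x(t))+O(\lambda^2),\qquad\dot x=\frac\lambda{\sqrt{m^*}}+O(\lambda^2).$$

*In particular, it crosses a number of sites at least of order $1/\lambda$.*

*(ii) The initial condition $\Gamma_v(0,0)$ differs from the kicked one by $O(\lambda^2)$. For every $N$ and all sufficiently small $\lambda>0$, its solution satisfies*

$$\|z(t)-\Gamma_v(\omega_vt,vt)\|\le K_N\lambda^N\qquad\text{for }|t|\le\lambda^{-N}.$$

*Proof.* By Theorem 2(a), the kicked state is within $O(\lambda^2)$ of $\Gamma_v(0,0)$. Applying (b) with $\delta$ a large multiple of $\lambda^2$ gives (i).

For (ii), apply (b) with exponent $2N$ and $\delta=v^{2N}$. Integrating the bounds on $\dot\theta-\omega_v$ and $\dot x-v$ over a time $\lambda^{-N}$ gives an error $O(\lambda^N)$. ∎

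Thus the mobility threshold $\lambda_c$ of [2] is zero. The energy of the kick is $\frac12\lambda^2=\frac12m^*v^2$, so $m^*$ is the effective mass defined there. Since $\Gamma_v=\Gamma_0+O(v)$, the breathers of Theorem 1 remain narrow throughout the motion.

## 4. Concluding Remarks

We have proved that the mobility mechanism of Aubry and Cretegny operates in the nearest neighbour Klein-Gordon chain for arbitrarily narrow breathers. The criterion is the existence of a translational family with constant frequency and action, together with Krein stability. It yields hull functions that solve the loop dynamics to all orders in the velocity, and finite energy solutions that follow them over more than any inverse power of the velocity.

The potentials of Theorem 1 are tuned, and their anharmonic part is of the same order as the coupling. We do not claim that the barrier vanishes for the Morse or double well potentials. The tuning is needed only for arbitrarily long distances. By Theorem 2(c), for any prescribed distance there is an open set of potentials, which contains polynomials, in which a narrow moving excitation covers that distance.

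We have not constructed solutions that travel for all time, and our estimates are compatible with the weak tails computed in [2]. It remains open whether $V$ can be chosen analytic, and whether the motion would then last for a time exponentially long in $1/v$.

## References

[1] R.S. MacKay and S. Aubry, *Nonlinearity* **7** (1994) 1623.

[2] S. Aubry and T. Cretegny, Mobility and reactivity of discrete breathers, *Physica D* **119** (1998) 34.

[3] D. Chen, S. Aubry and G.P. Tsironis, *Phys. Rev. Lett.* **77** (1996) 4776.

[4] G. Iooss and K. Kirchgässner, *Commun. Math. Phys.* **211** (2000) 439.

[5] G. James and Y. Sire, *Commun. Math. Phys.* **257** (2005) 51.

[6] J. Giannoulis and A. Mielke, *Nonlinearity* **17** (2004) 551.

[7] J. Bernier and E. Faou, Existence and stability of traveling waves for discrete nonlinear Schrödinger equations over long times, arXiv:1805.03578.

[8] R.S. MacKay and J.-A. Sepulchre, *J. Phys. A* **35** (2002) 3985.

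[9] T.R.O. Melvin, A.R. Champneys, P.G. Kevrekidis and J. Cuevas, *Phys. Rev. Lett.* **97** (2006) 124101.

[10] M. Johansson and P. Jason, Breather mobility and the PN potential: brief review and recent progress, arXiv:1412.0994.

[11] Y. Doi and K. Yoshimura, *Phys. Rev. Lett.* **117** (2016) 014101.

[12] S. Flach, Y. Zolotaryuk and K. Kladko, *Phys. Rev. E* **59** (1999) 6105.

[13] J.M. Speight, *Nonlinearity* **12** (1999) 1373.

[14] A. Khare, K.Ø. Rasmussen, M.R. Samuelsen and A. Saxena, *J. Phys. A* **38** (2005) 807.

[15] R.S. Hamilton, The inverse function theorem of Nash and Moser, *Bull. Amer. Math. Soc.* **7** (1982) 65.

[16] L. Hörmander, *Arch. Rational Mech. Anal.* **62** (1976) 1.

[17] S.G. Samko, A.A. Kilbas and O.I. Marichev, *Fractional Integrals and Derivatives*, Gordon and Breach (1993).

[18] G. Nenciu, *Commun. Math. Phys.* **152** (1993) 479.

[19] M.I. Weinstein, *SIAM J. Math. Anal.* **16** (1985) 472.
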